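\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\IR}{{\mathbb{R}}}
\newcommand{\IC}{{\mathbb{C}}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\jy}{\langle y\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\def\le{\leqslant}
\def\ge{\geqslant}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Magnetic confinement in three dimensions]{On magnetic confinement of Pauli and Dirac particles in bounded domains of $\IR^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when a magnetic field alone makes the Pauli and Dirac operators essentially self-adjoint on a bounded domain $\Omega\subset\IR^3$. No symmetry is assumed. Let $d$ be the distance to $\partial\Omega$. Generic potentials $A_0/d^\alpha$, $\alpha>2$, are known to confine spinless particles. We show that they confine spin $1/2$ particles if and only if almost no field line reaches the boundary at finite length, or equivalently, every zero of the tangential part of $A_0$ has index $-1$. This can be achieved precisely when no component of $\partial\Omega$ is a sphere. If the direction of the field is smooth up to the boundary, we prove confinement for $|B|\ge\frac{1}{2d^2}$ in the Dirac case and for $|B|\ge\frac{c}{d^2}$, $c>\frac32$, in the Pauli case. Both constants are optimal. Finally, every bounded open set carries some confining field. These results solve, in dimension three, an open problem from \cite{NNO}.
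\end{abstract}
\maketitle

\section{Introduction}

A quantum particle is confined to a bounded domain $\Omega$ if its motion is determined without boundary conditions, that is, if its Hamiltonian is essentially self-adjoint on $C_0^\infty(\Omega)$. This paper deals with confinement of spin $1/2$ particles in three dimensions by a purely magnetic field $B=\curl A$. We write $d(x)=\dist(x,\partial\Omega)$.

For spinless particles, Colin de Verdi\`ere and Truc \cite{dVT} proved confinement when $|B|\ge C/d^2$, $C>1$, and the direction of $B$ is continuous up to the boundary. Their main examples on smooth domains are the potentials
\begin{equation}\label{A0}
A=A_0/d^{\alpha}\quad\text{near }\partial\Omega,\qquad A_0\in C^\infty(\overline\Omega;\IR^3).
\end{equation}
If the tangential part of $A_0$ has no zeros on $\partial\Omega$, this is a model of a tokamak. On other domains zeros are unavoidable, but for $\alpha>2$ and generic $A_0$ the spinless particle is still confined \cite[Section 5.3]{dVT}.

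Much less is known for spin $1/2$, where the coupling of the spin to the field cancels the barrier $|B|$ on which \cite{dVT} relies. G.~Nenciu and I.~Nenciu \cite{NN2} confined Pauli particles to the unit disc by radial fields obeying two-sided bounds of order $d^{-2}$, and found the optimal constant $\frac32$. With Obermeyer \cite{NNO}, they showed that $B\ge\frac1{2d^2}$ confines Dirac particles to bounded planar domains. That proof uses supersymmetry and does not extend to three dimensions, where only fields with a translational or rotational symmetry could be handled. The generic case in three and more dimensions is stated in \cite{NNO} as an open problem.

We solve this problem in dimension three. The answer differs in kind from the spinless and planar ones: it depends on the field lines as well as on the field strength. For generic potentials \eqref{A0} with $\alpha>2$ we prove that
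\[
\text{confinement}\iff
\text{almost no field line reaches $\partial\Omega$ at finite length},
\]
for both the Pauli and the Dirac operator (Theorem~\ref{T1}). This leads to a topological obstruction. On a ball none of these fields confines a spin $1/2$ particle, however large $\alpha$ is, while on a handlebody of positive genus a nonempty open set of them does. For fields of tokamak type we find the optimal constants in the growth condition, assuming no upper bound on $|B|$ or on its derivatives (Theorem~\ref{T2}). The obstruction can be avoided by fields whose direction oscillates near the boundary, and in this way every bounded open set can be made confining (Theorem~\ref{T3}).

Let us comment on the mechanism. The component of the spinor opposite to the field sees a barrier $2|B|$ and is therefore small (Lemma~\ref{spin}). It follows that the probability current is nearly parallel to $B$. A zero of the tangential part of $A_0$ is a sink, a source or a saddle for the field lines. In the first two cases a wave packet falls into it in finite time. The saddle is the delicate case. Some field lines do end there, and our estimate on the current cannot distinguish them from their neighbours within one magnetic length. What prevents leakage along these lines is the uncertainty principle in the lowest Landau level (Lemma~\ref{core}).

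Several of our tools are borrowed. Splitting a spinor along the direction of a strong field is central to the work of Erd\H{o}s and Solovej \cite{ES}. The barrier for the spin-down component is what drives the planar result of \cite{NNO}. The Agmon argument comes from \cite{NN1,dVT}, and escape functions for hyperbolic flows are standard in semiclassical analysis, see e.g.\ \cite{GS}. For classical particles in a related class of fields, Martins \cite{Ma} showed that escape is possible only through the zeros of a boundary $1$-form.

Section~\ref{S2} states the results and Section~\ref{S3} proves them. Appendix~\ref{AppA} contains the Agmon argument in the form we need, and Appendix~\ref{AppB} a computation in the lowest Landau level.

\section{Set-up of the problem and results}\label{S2}

Let $\Omega\subset\IR^3$ be bounded and open, $A\in C^\infty(\Omega;\IR^3)$, $B=\curl A$ and $\Pi=-i\nabla-A$. With $\sigma$ the vector of Pauli matrices, we consider
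\[
D=\sigma\cdot\Pi,\qquad H^P=D^2=\Pi^2-\sigma\cdot B
\qquad\text{on }C_0^\infty(\Omega;\IC^2).
\]
Up to the bounded mass term, the Dirac operator on $4$-spinors is unitarily equivalent to $D\oplus(-D)$. It is therefore essentially self-adjoint if and only if $D$ is.

Suppose that $\partial\Omega$ is smooth and that $A$ has the form \eqref{A0}. Let $\omega$ be the pull-back of the $1$-form $A_0\cdot\rd x$ to $\partial\Omega$. We call $A_0$ \emph{generic} if, at every zero of $\omega$,
\[
\det(\partial_j\omega_k)\ne0\qquad\text{and}\qquad \rd\omega\neq0 .
\]
This condition is open and dense. The sign of the determinant is the \emph{index} of the zero. Our main result is the following.

\begin{theorem}\label{T1}
Let $\partial\Omega$ be smooth and $\alpha>2$.

(i) For $A$ as in \eqref{A0} with $A_0$ generic, the following are equivalent:
\begin{enumerate}
\item[(a)] $H^P$ is essentially self-adjoint;
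\item[(b)] $D$ is essentially self-adjoint;
\item[(c)] every zero of $\omega$ has index $-1$;
\item[(d)] the points of $\Omega$ whose field line reaches $\partial\Omega$ at finite length, in either direction, form a null set.
\end{enumerate}

(ii) A generic $A_0$ with these properties exists if and only if no component of $\partial\Omega$ is a sphere.
\end{theorem}

\begin{theorem}\label{T2}
Suppose that near $\partial\Omega$ the field does not vanish and $B/|B|$ is the restriction of a smooth vector field on $\IR^3$.

(i) If, for some constant $C$,
\[
|B|\ge\frac{1}{2d^2}-\frac Cd\quad\text{near }\partial\Omega,
\]
then $D$ is essentially self-adjoint. No regularity of $\partial\Omega$ is required.

(ii) If $\partial\Omega$ is smooth and $|B|\ge c/d^2$ near $\partial\Omega$ with $c>\frac32$, then $H^P$ is essentially self-adjoint.

(iii) For every $c<\frac12$ (respectively $c<\frac32$) there is such a field on a solid torus, with $|B|\ge c/d^2$, for which $D$ (respectively $H^P$) is not essentially self-adjoint.
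\end{theorem}

\begin{theorem}\label{T3}
On every bounded open set $\Omega\subset\IR^3$ there is a smooth $A$ for which both $H^P$ and $D$ are essentially self-adjoint.
\end{theorem}

We do not decide the endpoint $c=\frac32$ in Theorem~\ref{T2}(ii), or the range $\alpha\le2$ when $\omega$ has zeros.

\section{Proofs}\label{S3}

We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of the regularization parameters, and $a\asymp b$ if also $b\lesssim a$. We fix a smooth nondecreasing function $\theta$ with $\theta=0$ on $[0,1]$ and $\theta=1$ on $[2,\infty)$. Scalar products are antilinear in the first entry.

\subsection{The spin-down component}
The operators $H^P\ge0$ and $D$ are essentially self-adjoint if and only if, respectively, the equations
\begin{align}
D^2u&=-u,\label{P}\\
D\psi&=\pm i\psi\label{Dir}
\end{align}
have no nonzero solutions in $L^2$. All solutions are smooth. Since \eqref{Dir} implies \eqref{P}, essential self-adjointness passes from $H^P$ to $D$. Conversely, let $u\in L^2$ solve \eqref{P} and put $w=Du$. Then $w\pm iu$ solve \eqref{Dir}. So to pass from $D$ to $H^P$ it is enough to show that $w\in L^2$.

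For a real Lipschitz function $W$ with compact support in $\Omega$, integration by parts gives
\begin{align}
\int W(|w|^2+|u|^2)&\le\int|\langle w,\sigma\cdot\nabla W\,u\rangle|,\label{green}\\
\int\langle\psi,\sigma\cdot\nabla W\,\psi\rangle&=\pm2\int W|\psi|^2.\label{flux}
\end{align}
Taking $W=m^2$ in \eqref{green}, and then $m=(d-\varepsilon)_+$, we obtain
\begin{equation}\label{cacc}
\|mw\|\le2\|\,|\nabla m|u\|,\qquad d\cdot w\in L^2 .
\end{equation}

Where $B\ne0$ we set
\[
\tau=\frac B{|B|},\quad P_\pm=\frac{1\pm\sigma\cdot\tau}2,\quad
\psi_\pm=P_\pm\psi,\quad K^2=|\nabla\tau|^2+\frac{|\Delta\tau|^2}{|B|}.
\]
For $\xi\in\IR^3$ we have $P_+(\sigma\cdot\xi)P_+=(\tau\cdot\xi)P_+$. Hence any two spinors $w,u$ satisfy
\begin{equation}\label{cur}
|\langle w,\sigma\cdot\xi\,u\rangle-(\tau\cdot\xi)\langle w,u\rangle|
\le2|\xi|\bigl(|w||u_-|+|w_-||u|\bigr).
\end{equation}
Applying $\Pi^2$ to the identity $P_-\psi_+=0$, we find that for any smooth $\psi$
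\begin{equation}\label{split}
P_-D^2\psi=\cM\psi_-+Z\psi_+,
\end{equation}
where
\[
\cM=P_-\Pi^2+|B|,\qquad
Z\varphi=P_-\bigl(2i\,\Pi\cdot((\nabla P_-)\varphi)-(\Delta P_-)\varphi\bigr).
\]

\begin{lemma}\label{spin}
There is an absolute constant $C_0$ such that, if $\psi$ is smooth, $m$ is real and Lipschitz, and $m\psi$ has compact support in $\{B\ne0\}$, then
\begin{multline*}
\|\Pi(m\psi_-)\|^2+\int|B|m^2|\psi_-|^2\\
\le C_0\int\bigl(|\nabla m|^2|\psi_-|^2+m^2K^2|\psi|^2+m^2|D\psi|^2\bigr).
\end{multline*}
If $\psi$ solves \eqref{P}, the last term can be omitted.
\end{lemma}

\begin{proof}
Call the left-hand side $n^2$, and let $g=\|\,|\nabla m|\psi_-\|$ and $k=\|mK\psi\|$. Pair \eqref{split} with $m^2\psi_-$ and integrate by parts once. This gives
\begin{gather*}
\operatorname{Re}\langle m^2\psi_-,\cM\psi_-\rangle=n^2-g^2,\qquad
|\langle m^2\psi_-,Z\psi_+\rangle|\lesssim(n+g)k,\\
|\langle m^2\psi_-,D^2\psi\rangle|\lesssim(n+g)\|mD\psi\|.
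\end{gather*}
If $\psi$ solves \eqref{P}, we use $\langle m^2\psi_-,D^2\psi\rangle\le0$ in place of the last bound. The claim follows from Young's inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}: the field lines}
In a thin collar $V=\{x\in\Omega: d<d_0\}$ we have
\[
B=d^{-\alpha-1}X,\qquad X=d\,\curl A_0-\alpha\nabla d\times A_0 .
\]
The field $X$ is smooth on $\overline V$. Put $\beta=\nabla d\cdot\curl A_0$. Then $X\cdot\nabla d=\beta d$, and $\dv B=0$ gives $\dv X=(\alpha+1)\beta$. On $\partial\Omega$ the field $X$ is $\alpha\omega$ rotated by a right angle, and $|\beta|=|\rd\omega|$.

At a zero $p$ of $\omega$, the linearization of $X$ is therefore block triangular. Its normal eigenvalue is $\beta(p)\ne0$. Its tangential block has trace $\alpha\beta(p)$ and a nonzero determinant whose sign is the index. There are two cases.
\begin{itemize}
\item If the index is $+1$, the real parts of all three eigenvalues have the sign of $\beta(p)$. So $p$ is a sink or a source.
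\item If the index is $-1$, then $p$ is a saddle. The eigenvalues, divided by $\beta(p)$, are $1,\mu_1,-\mu_2$, with $\mu_2>0$ and $\mu_1=\alpha+\mu_2$.
\end{itemize}

Since $X$ is tangent to $\partial\Omega$, a field line can end on $\partial\Omega$ only at a zero of $X$. The stable and unstable manifolds of a saddle are null sets. Near a sink or a source, all orbits converge exponentially in one time direction, hence at finite length. This proves (c)$\iff$(d).

By the Poincar\'e--Hopf theorem, (c) fails if a component of $\partial\Omega$ is a sphere. On a surface of genus at least one, the real part of a generic holomorphic $1$-form has only nondegenerate zeros of index $-1$. A $C^1$-small perturbation makes $\rd\omega$ nonzero at the zeros. Thus (ii) follows from (i).

We have seen that (a)$\Rightarrow$(b). It remains to prove (b)$\Rightarrow$(c) and (c)$\Rightarrow$(a). Let $r$ be the minimum of $1$ and the distance to the zeros of $\omega$, and put
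\[
\eta=\frac\alpha2-1>0,\qquad \ell=d^{\alpha/2}=d^{1+\eta}.
\]
For small $d_0$ we have $|X|\asymp r\ge d$ on $V$. Hence $|\nabla\tau|\lesssim r^{-1}$, $|\Delta\tau|\lesssim r^{-2}$, and
\begin{equation}\label{size}
|B|\asymp r\,d^{-\alpha-1}\ge\ell^{-2}\ge r^{-\alpha},\qquad K\lesssim r^{-1}.
\end{equation}

\subsection{Proof of Theorem~\ref{T1}: zeros of index $+1$}
Suppose that $p$ has index $+1$ and that $\overline D$ is self-adjoint. We assume that $p$ is a sink; for a source one reverses time in what follows. Let $f^2$ be a positive definite quadratic Lyapunov function for the linearization of $X$ at $p$. Then $f\asymp|x-p|$, $\nabla f$ is bounded, and $\tau\cdot\nabla f\le-c_0<0$ near $p$.

For small $\rho$, apply Lemma~\ref{spin} with $m=|x-p|^{\alpha/2}(1-\theta(|x-p|/\rho))$. By \eqref{size},
\begin{equation}\label{sink}
\|\psi_-\|_{L^2(|x-p|<\rho)}\lesssim\rho^\eta\|\psi\|+\rho^{\alpha/2}\|\overline D\psi\|
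\end{equation}
for $\psi\in C_0^\infty$, and hence on the domain of $\overline D$.

Let $x_\varepsilon=p+\varepsilon\nabla d(p)$. Since $\alpha>2$, the rescaled fields $\varepsilon^\alpha B(x_\varepsilon+\varepsilon^{\alpha/2}\,\cdot)$ converge locally uniformly to a constant field as $\varepsilon\to0$. Their potentials in the transversal gauge converge as well. For a constant field on $\IR^3$, the operator $\sigma\cdot\Pi$ is essentially self-adjoint on $C_0^\infty$ and has $0$ in its spectrum \cite{Th}. So, given $R>1$, for all small $\varepsilon$ there is $\psi_0\in C_0^\infty(\Omega;\IC^2)$ supported in $|x-p|<2\varepsilon$ with
\[
\|\psi_0\|=1,\qquad \|D\psi_0\|\le R^{-1}(R\varepsilon)^{-\alpha/2}.
\]

Put $\psi(s)=e^{-is\overline D}\psi_0$ and $F(s)=\int f|\psi(s)|^2$. Multiplication by $f$ preserves the domain of $\overline D$, so $F'=\int\langle\psi,\sigma\cdot\nabla f\,\psi\rangle$. Whenever $F(s)\le F(0)$, the mass of $\psi(s)$ outside $|x-p|<R\varepsilon$ is at most $C/R$. Also, $\|\overline D\psi(s)\|$ is constant. By \eqref{cur} and \eqref{sink} with $\rho=R\varepsilon$, at all such times
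\[
F'(s)\le-c_0+C/R+C(R\varepsilon)^\eta\le-c_0/2,
\]
provided we choose $R$ large and then $\varepsilon$ small. Thus $F(s)\le F(0)-c_0s/2$ for all $s>0$, which contradicts $F\ge0$. This proves (b)$\Rightarrow$(c).

\subsection{Proof of Theorem~\ref{T1}: zeros of index $-1$}
We now assume (c) and prove (a). Call a bounded, positive, locally Lipschitz function $\gamma$ \emph{tempered} if $\ell|\nabla\gamma|\le c_*\gamma$, where $c_*$ is a small constant fixed in the next proof. Sums of tempered functions are tempered. A bound $|\nabla\gamma|\le C\gamma/d$ is sufficient once $d_0$ is small in terms of $C$; only finitely many values of $C$ will occur.

\begin{lemma}\label{weights}
Let $U'\subset U\subset V$ be open, with $\dist(U',\Omega\setminus U)>0$. If $\psi$ solves \eqref{P}, $d\cdot\psi\in L^2$, and $\gamma$ is tempered on $U$, then
\[
\int_{U'}\frac{\gamma r}{\ell^2}|\psi_-|^2+\int_{U'}\frac\gamma\ell|\psi||\psi_-|
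\le C\int_U\frac\gamma r|\psi|^2,
\]
with $C$ independent of $\gamma$ and $\psi$.
\end{lemma}

\begin{proof}
Use Lemma~\ref{spin} with $m=\zeta g\,\theta(d/\varepsilon')$. Here $\zeta$ is a Lipschitz cutoff between $U'$ and $U$, and $g=(\gamma r)^{1/2}(d/(d+\varepsilon))^2$. We have $|\nabla g|/g\le c_*/\ell+3/d$. By \eqref{size}, the term containing $\nabla g$ is absorbed by the left-hand side if $c_*$ and $d_0$ are small. The terms containing $K$ and $\nabla\zeta$ are at most $C\int_U\gamma|\psi|^2/r$. The term containing $\theta'$ is at most $C(\varepsilon,\gamma)\int_{d<2\varepsilon'}d^2|\psi|^2$. Letting $\varepsilon'\to0$ and then $\varepsilon\to0$ bounds the first integral. The second is then bounded by the Cauchy--Schwarz inequality.
\end{proof}

Fix a zero $p$ and put $Y=X/\beta$ near $p$, so that $\tau=\pm Y/|Y|$. Choose smooth coordinates $(t,x_1,x_2)$ centred at $p$, with $t=d$, in which
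\[
Y=t\partial_t+(\mu_1x_1+q_1)\partial_1+(-\mu_2x_2+q_2)\partial_2,\qquad q_j=O(r^2).
\]
For a small $r_0$ let $U=\Omega\cap\{|x-p|<3r_0\}$. Let $\chi=\chi_p$ be a smooth cutoff equal to $1$ for $|x-p|\le r_0$ and to $0$ for $|x-p|\ge2r_0$. To a solution of \eqref{Dir} with $d\cdot\psi\in L^2$ we associate the measure
\[
\rd\nu=|Y|^{-1}|\psi|^2\,\rd x\qquad\text{on }U .
\]
This measure is almost invariant under $Y$. Indeed, let $W$ be Lipschitz and vanish for small $t$, and suppose $|\nabla W|\le\gamma/\ell$ with $\gamma$ tempered. Then \eqref{flux} for $\chi W$, \eqref{cur} and Lemma~\ref{weights} give
\begin{equation}\label{inv}
\Bigl|\int\chi\,(Y\cdot\nabla W)\,\rd\nu\Bigr|
\le\int(2\chi+|\nabla\chi|)|W||\psi|^2+C\int\gamma\,\rd\nu .
\end{equation}

\begin{lemma}\label{apriori}
Let $a\in\{0,\eta\}$ and $f=t^a(t/(t+\varepsilon))^4$. There are $r_1>0$ and $C$, independent of $\varepsilon\in(0,1)$, such that
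\[
\int_U(a+r)f\,\rd\nu\le C\int_{U\cap\{r>r_1\}}f|\psi|^2 .
\]
\end{lemma}

\begin{proof}
Let $G$ be a multiple of $t+|x_1|-|x_2|$ so large that $Y\cdot\nabla G\ge4|Y|$ on $U$. For $W=fe^G$ we have
\[
Y\cdot\nabla W\ge e^G(tf'+4|Y|f),
\]
and we can take $\gamma=C\ell(f+f')\lesssim t^\eta(rf+tf')$. This $W$ is admissible in \eqref{inv}, because inserting a factor $\theta(t/\varepsilon')$ in \eqref{flux} costs at most $C\varepsilon^{-4}\int_{t<2\varepsilon'}t^3|\psi|^2$. All the integrals are finite.

The term $2\int\chi W|\psi|^2$ is absorbed by the left-hand side of \eqref{inv}. So is the part of $C\int\gamma\,\rd\nu$ over $r\le r_1$, if $r_1<r_0$ is small. Since $af\le tf'\le(4+\eta)f$, the claim follows.
\end{proof}

\smallskip\noindent\emph{Reduction to the Dirac operator.}
Let $u\in L^2$ solve \eqref{P}. We show that $w=Du\in L^2$. Let $f=(d/(d+\varepsilon))^4$ and $M=\int_\Omega f|w|^2$, which is finite by \eqref{cacc}. Let $\zeta$ be a smooth cutoff which vanishes near the zeros of $\omega$ and equals $1$ where $r>r_1$. On $V\cap\supp\zeta$ we have $|\tau\cdot\nabla f|\lesssim f$ and $|\nabla f|\lesssim f/\ell$.

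Apply \eqref{green} with $W=\zeta f$, removing the boundary cutoff as in the last proof. Estimate the right-hand side by \eqref{cur} and by Lemma~\ref{weights} with $\gamma=fr$, used for both $u$ and $w$. This gives $\int\zeta f|w|^2\lesssim1+M^{1/2}$. On the other hand, Lemma~\ref{apriori} with $a=0$ and $\psi=w+iu$, applied at each zero, gives $M\lesssim1+\int\zeta f|w|^2$. So $M$ is bounded as $\varepsilon\to0$, and $w\in L^2$.

It remains to show that a solution $\psi\in L^2$ of \eqref{Dir} vanishes. For such a solution,
\begin{equation}\label{mass}
\int(r+t^\eta)\,\rd\nu<\infty,\qquad \sup_{\varepsilon>0}\nu(\varepsilon\le t\le2\varepsilon)<\infty .
\end{equation}
The first bound comes from Lemma~\ref{apriori} with $a=\eta$. The second then follows from \eqref{inv} with $W=\theta(t/\varepsilon)$ and $\gamma=Ct^\eta$.

\smallskip\noindent\emph{Coordinates on the magnetic scale.}
There is an orbit $(x_1,x_2)=\Gamma(t)$ of $Y$, $0<t<t_0$, with $\Gamma=O(t^2)$. We call it the axis. Since $\mu_1>2$, it is obtained by the contraction principle from
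\begin{align*}
\Gamma_1(t)&=-t^{\mu_1}\int_t^{t_0}s^{-\mu_1-1}q_1(s,\Gamma(s))\,\rd s,\\
\Gamma_2(t)&=t^{-\mu_2}\int_0^ts^{\mu_2-1}q_2(s,\Gamma(s))\,\rd s .
\end{align*}
The differential equation then gives $\Gamma'=O(t)$ and $\Gamma''=O(1)$. We may assume $3r_0<t_0$. Put
\[
z_j=x_j-\Gamma_j(t),\quad y=z/\ell,\quad \jy=(1+|y|^2)^{1/2},\quad
\kappa=\mu_1-\tfrac\alpha2=\mu_2+\tfrac\alpha2 .
\]
In the coordinates $(t,y)$,
\begin{equation}\label{L}
Y=L+O(r|y|)\cdot\nabla_y,\qquad L=t\partial_t+\kappa(y_1\partial_{y_1}-y_2\partial_{y_2}).
\end{equation}
Call $W(t,y)$ a \emph{symbol} if $|W|+|t\partial_tW|+\jy|\nabla_yW|\lesssim1$. For a symbol,
\begin{equation}\label{symb}
Y\cdot\nabla W=LW+O(r),\qquad \ell|\nabla W|\lesssim t^\eta+|\nabla_yW| .
\end{equation}
Since $\ell|\nabla y|\lesssim1+t^\eta|y|$, the weights used below are tempered if $r_0$ is small and a constant $N_0$ is fixed large enough. Finally, set
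\[
E=\frac{y_1^2-y_2^2}{\jy^2},\qquad\text{so that}\quad
L\ln\jy=\kappa E,\quad LE=2\kappa(1-\jy^{-2}-E^2)\ge0 .
\]

\begin{prop}\label{finite}
If $\psi\in L^2$ solves \eqref{Dir}, then
\[
\int\bigl(1-E^2+\jy^{-1/2}\bigr)\,\rd\nu<\infty .
\]
\end{prop}

Assuming the proposition for the moment, we complete the proof of the theorem. With $a=y_1^2/\jy^2$, let
\[
W^p_\varepsilon=a\,\theta\Bigl(\frac{t^\kappa}{\varepsilon\jy}\Bigr)
+(1-a)\,\theta\Bigl(\frac{t^\kappa\jy}{\varepsilon}\Bigr).
\]
These are symbols, uniformly in $\varepsilon$. They vanish for small $t$, since $t^\kappa\jy\lesssim t^{\mu_2}$ on $U$. From $La=2\kappa a(1-E)$, $a\le1+E$ and $1-a\le1-E$ we get
\[
|LW_\varepsilon^p|\lesssim a(1-E)+(1-a)(1+E)\le2(1-E^2).
\]
The function
\[
W_\varepsilon=\sum_p\chi_pW^p_\varepsilon+\Bigl(1-\sum_p\chi_p\Bigr)\theta(d/\varepsilon)
\]
has compact support in $\Omega$, and equals $1$ on any given compact set when $\varepsilon$ is small. By \eqref{cur} and \eqref{symb}, on $\supp\chi_p$ we have
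\[
|\langle\psi,\sigma\cdot\nabla W_\varepsilon\,\psi\rangle|
\lesssim(1-E^2+r)\frac{|\psi|^2}{r}
+\Bigl(t^\eta+\frac1{N_0+|y|}\Bigr)\frac{|\psi||\psi_-|}{\ell}.
\]
In the rest of the collar the bound is $|\psi|^2+d^\eta\ell^{-1}|\psi||\psi_-|$. These majorants are integrable by \eqref{mass}, Proposition~\ref{finite} and Lemma~\ref{weights}. Dominated convergence in \eqref{flux} gives $\|\psi\|=0$, as required.

Proposition~\ref{finite} rests on the following lemma. It says that $\nu$ cannot stay concentrated within a bounded number of magnetic lengths of the axis. Let $g_N=\langle y/N\rangle^{-5/2}$.

\begin{lemma}\label{core}
For all $R,M>0$ there are $\Lambda>0$, $N\ge N_0$ and $s_0$ such that, for all $s'\le s_0$,
\[
M\,\nu\bigl(|\ln t-s'|<\Lambda,\ |y|\le R\bigr)
\le\int_{|\ln t-s'|<3\Lambda}\jy^2g_N\,\rd\nu .
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{finite}]
We use the escape function $S=E\,(2-\jy^{-1/2})$. It satisfies $|\nabla_yS|\lesssim|y|\jy^{-2}$ and
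\begin{equation}\label{esc}
\begin{aligned}
LS&=(2-\jy^{-1/2})LE+\tfrac\kappa2E^2\jy^{-1/2}\\
&\ge\kappa(1-\jy^{-2}-E^2)+\tfrac\kappa2|y|^2\jy^{-5/2}.
\end{aligned}
\end{equation}
Note that $L$ commutes with dilations of $y$. For $N\ge N_0$, apply \eqref{inv} with
\[
W=\theta(t/\varepsilon)S(y/N),\qquad
\gamma=C\Bigl(t^\eta+\min\{1,t/\varepsilon\}\frac{N_0+|y|}{N^2+|y|^2}\Bigr).
\]
By \eqref{mass}, the terms $O(r)$ and $t^\eta$ and the regions $\{t\le2\varepsilon\}$ and $\{\chi\ne1\}$ give bounded contributions. After multiplying by $N^2$ and renaming $2\varepsilon$, we obtain
\[
\int_{t>\varepsilon}|y|^2g_N\,\rd\nu\le CN^2+C\int_{t>\varepsilon}\jy^{3/2}g_N\,\rd\nu .
\]
Absorbing the region of large $|y|$ gives
\begin{equation}\label{absorb}
\int_{t>\varepsilon}\jy^2g_N\,\rd\nu\le CN^2+C_1\,\nu(t>\varepsilon,\ |y|\le R),
\end{equation}
where $C_1$ and $R$ depend neither on $\varepsilon$ nor on $N$.

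Now apply Lemma~\ref{core} with $M=6C_1$, and sum over $s'=s_0-2k\Lambda$, $k=0,1,\dots$, until the intervals $|\ln t-s'|\le\Lambda$ reach $t=\varepsilon$. The enlarged intervals overlap at most three times. Their part in $\{t\le\varepsilon\}$ contributes at most $C(N,\Lambda)$, by \eqref{mass} and $\jy^2g_N\le N^2$. So the last term of \eqref{absorb} is at most half of the left-hand side, plus a constant independent of $\varepsilon$. Since $\jy^2g_N\ge\jy^{-1/2}$, we conclude that $\int\jy^{-1/2}\rd\nu<\infty$.

Finally, use \eqref{inv} with $W=\theta(t/\varepsilon)S(y)$ and $\gamma=C(t^\eta+(N_0+|y|)^{-1})$. By \eqref{esc}, it gives $\int(1-E^2)\,\rd\nu<\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{core}]
Fix $\Lambda$ and suppose that no $N$ and $s_0$ work. Then the inequality fails for every integer $N\ge N_0$ at some $s'=s_N$, with $s_N\to-\infty$. We show that this bounds $\Lambda$ in terms of $M$. Use the coordinates $s=\ln t-s_N$ and $y$, and put
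\[
\nu_N=\nu(|s|<\Lambda,\ |y|\le R)>0,\qquad I=(-2\Lambda,2\Lambda).
\]
All limits below are taken as $N\to\infty$, along subsequences, locally in $(s,y)$.

\emph{Normalization and gauge.}
We have $\rd x=Jt\ell^2\,\rd s\,\rd y$, where $J>0$ is the Jacobian of the coordinates $(t,x_1,x_2)$. Moreover, $|Y|/t$ tends to a positive constant. So for a suitable constant $c>0$, the spinors $\Psi_N=c\,\nu_N^{-1/2}\ell\psi$ satisfy
\[
\rd\nu=\nu_N(1+o(1))|\Psi_N|^2\,\rd s\,\rd y .
\]
The magnetic $2$-form is $\beta t^{-\alpha-1}\iota_Y\rd x$. By \eqref{L} it converges uniformly to
\[
b_0\,\iota_L(\rd s\wedge\rd y_1\wedge\rd y_2)
=b_0\bigl(\rd y_1\wedge\rd y_2+\kappa\,\rd(y_1y_2)\wedge\rd s\bigr),
\]
where $b_0\ne0$ depends only on $A$ and the coordinates. After gauge transformations, the potentials therefore converge uniformly to
\begin{equation}\label{gauge}
\tfrac12b_0(y_1\rd y_2-y_2\rd y_1)+b_0\kappa\,y_1y_2\,\rd s .
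\end{equation}
Let $\pi_s$ and $\pi=(\pi_1,\pi_2)$ be the components of $\Pi$ along $\partial_s$ and $\partial_{y_1},\partial_{y_2}$. Then
\begin{equation}\label{Dsy}
D=t^{-1}\sigma\cdot\nabla t\,\bigl(\pi_s-\tfrac\alpha2y\cdot\pi\bigr)
+\ell^{-1}\sum_j\sigma\cdot\nabla z_j\,\pi_j .
\end{equation}

\emph{Bounds.}
For a fixed cutoff $m(s,y)$ we have $|B|\asymp\ell^{-2}$ on $\supp m$. The inequality $\|\Pi(m\psi)\|^2\le\|D(m\psi)\|^2+\int|B|m^2|\psi|^2$ then shows that $\nabla_y\Psi_N$ is bounded in $L^2_{\rm loc}$.

Next apply Lemma~\ref{spin} with $m=\chi\,\zeta(s)\,t^{1/2}(N_0+|y|)^{-1}$, where $\zeta\in C_0^\infty(-3\Lambda,3\Lambda)$ equals $1$ on $I$. The gradient of the last factor is absorbed as in Lemma~\ref{weights}. Since $r\lesssim t\jy$, we get
\[
\int\frac{m^2}{\ell^2}|\psi_-|^2\lesssim\int_{U\cap\{|s|<3\Lambda\}}\frac{|\psi|^2}{t\jy^2}
\lesssim\int_{|s|<3\Lambda}\frac{\rd\nu}{\jy}\le M\nu_N .
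\]
This bounds $\jy^{-1}(t/\ell)P_-\Psi_N$ in $L^2$ on each compact subset of $I\times\IR^2$, for large $N$, by a constant independent of the subset.

Let $e(t)$ be a unit spinor in the range of $P_+$ at the point $(t,\Gamma(t))$ of the axis. Since $\Gamma''$ is bounded, we can choose it with $e'$ bounded. Write
\[
\Psi_N=F_N\,e+\frac\ell t\,\Phi_N,\qquad\Phi_N\perp e .
\]
The direction $\tau$ differs from its value on the axis by $O(\ell|y|/t)$. Hence $|\Phi_N|\lesssim(t/\ell)|P_-\Psi_N|+|y||\Psi_N|$. So $F_N$ and $\Phi_N$ have weak local limits $F$ and $\Phi$, with
\begin{equation}\label{limb}
\int_{I\times\IR^2}\jy^2|F|^2\le M,\qquad \jy^{-1}\Phi\in L^2(I\times\IR^2).
\end{equation}

\emph{The limit equations.}
Test \eqref{Dir} against $\ell^{-1}f(s,y)e(t)$, with $f\in C_0^\infty(I\times\IR^2)$. By \eqref{Dsy},
\begin{multline}\label{test}
\int J\langle\sigma\cdot\nabla t\,e,\Psi_N\rangle\,
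\overline{\bigl(\pi_s-\tfrac\alpha2y\cdot\pi+\tfrac{i\alpha}2\bigr)f}\;\rd s\,\rd y\\
+\sum_j\int J\,\frac t\ell\langle\sigma\cdot\nabla z_j\,e,\Psi_N\rangle\,\overline{\pi_jf}\;\rd s\,\rd y
=o(1)\|f\|.
\end{multline}
On the axis, $\nabla z_j$ is orthogonal to $\tau$. So $\langle\sigma\cdot\nabla z_j\,e,e\rangle=O(\ell)$ for bounded $y$, and
\[
\frac t\ell\langle\sigma\cdot\nabla z_j\,e,\Psi_N\rangle
=\langle\sigma\cdot\nabla z_j\,e,\Phi_N\rangle+O(t)F_N .
\]
Also $G_N:=J\langle\sigma\cdot\nabla t\,e,\Psi_N\rangle=c'F_N+o(1)$ in $L^2_{\rm loc}$, with $c'\ne0$ because the axis is transversal to $\partial\Omega$.

By \eqref{test}, $\partial_sG_N$ is locally bounded in $L^2_sH^{-1}_y$. So the mollifications of $G_N$ in $y$, at any fixed scale, are bounded in $H^1_{\rm loc}$. The mollifications of $F_N$ approximate $F_N$ uniformly in $N$, since $\nabla_yF_N$ is bounded. It follows that $F_N\to F$ strongly in $L^2_{\rm loc}$. In particular,
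\begin{equation}\label{nontriv}
\int_{-\Lambda}^\Lambda\|F(s)\|^2\,\rd s\ge1 .
\end{equation}

From now on $\pi_s,\pi_j$ refer to the potential \eqref{gauge}. Put
\[
\mathcal Qf=\sum_j(\pi_jf)\,\sigma\cdot\nabla z_j(p)\,e(0).
\]
The limit of \eqref{test} is
\begin{equation}\label{limit}
c'\int F\,\overline{\bigl(\pi_s+\tfrac{i\alpha}2(y\cdot\nabla_y+1)\bigr)f}
+J(p)\int\langle\mathcal Qf,\Phi\rangle=0 .
\end{equation}
By \eqref{limb}, this extends to $f$ of Schwartz class in $y$. If in the test spinor we replace $e$ by a unit spinor orthogonal to it, and multiply \eqref{test} by $\ell/t$, the limit is $\mathcal QF=0$.

Write $y_j=\nabla z_j(p)\cdot v$, where $v$ lies in the plane orthogonal to the axis at $p$, oriented by the field. In Cartesian coordinates $(v_1,v_2)$, the operator $\mathcal Q$ is a multiple of $\pi_{v_1}+i\pi_{v_2}$ for a constant positive field in the symmetric gauge. Thus $F(s)$ lies in the lowest Landau level. For $f$ in that level, the second term of \eqref{limit} vanishes. Lemma~\ref{LLL}, \eqref{limb} and \eqref{nontriv} now give
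\[
M\ge\frac{\sinh(2\kappa\Lambda)}{2\kappa\Lambda|b_0|},
\]
which is false for large $\Lambda$.
\end{proof}

This completes the proof of Theorem~\ref{T1}.

\subsection{Proof of Theorem~\ref{T2}(i)}
Let $V=\{x\in\Omega:d<d_0\}$, with $d_0$ small. Extend $\tau$ from $V$ to a smooth compactly supported field on $\IR^3$. Since $\dv B=0$,
\begin{equation}\label{along}
\tau\cdot\nabla|B|=-|B|\dv\tau\qquad\text{on }V.
\end{equation}
As $|B|\to\infty$ at $\partial\Omega$, no integral curve of $\tau$ starting in $\Omega$ reaches $\partial\Omega$ in finite time. So the flow of $\tau$ preserves $\Omega$. At time $s$ it is bi-Lipschitz with constant $e^{C|s|}$, and therefore
\begin{equation}\label{tang}
|\tau\cdot\nabla d|\le Cd\qquad\text{a.e.}
\end{equation}

Let $u\in L^2$ solve \eqref{P}. Let $\zeta$ be a smooth cutoff equal to $1$ near $\partial\Omega$ and to $0$ for $d\ge d_0/2$. By \eqref{split},
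\[
\cM(\zeta u_-)=-\zeta u_--Z(\zeta u_+)\quad\text{modulo }C_0^\infty(V).
\]
Here $Z$ has order one in $\Pi$, with coefficients smooth up to the boundary. So Lemma~\ref{agmon} applies and gives
\begin{equation}\label{uminus}
\Pi u_-\in L^2(V),\qquad u_-/d\in L^2(V).
\end{equation}

In particular, this holds for a solution $\psi\in L^2$ of \eqref{Dir}. Take $W=\theta(d/\varepsilon)$ in \eqref{flux}. By \eqref{cur} and \eqref{tang},
\[
\int W|\psi|^2\lesssim\int_{d<2\varepsilon}\bigl(|\psi|^2+|\psi||\psi_-|/d\bigr)\longrightarrow0 .
\]
Hence $\psi=0$.

\subsection{Proof of Theorem~\ref{T2}(ii)}
Let $u\in L^2$ solve \eqref{P}. By part (i), it is enough to show that $w=Du\in L^2$. We shall do this by regularizing $w$ along the field lines. For $0<\varepsilon<1$ let
\[
m=\Bigl(\frac d{d+\varepsilon}\Bigr)^2,\qquad
\cN_m(\varphi)^2=\int_Vm^2\bigl(|\Pi\varphi|^2+|B||\varphi|^2\bigr),\qquad Q=P_+DP_- .
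\]

\begin{lemma}\label{carl}
For $\varphi=P_-\varphi\in C_0^\infty(V;\IC^2)$,
\[
\bigl(c-\tfrac32\bigr)\|m\varphi/d\|^2\le C\,\cN_m(\varphi)\bigl(\|mQ\varphi\|+\|m\varphi\|\bigr),
\]
with $C$ independent of $\varepsilon$ and of small $d_0$.
\end{lemma}

\begin{proof}
Let $e_1$ be the normalized projection of $\nabla d$ onto $\tau^\perp$, let $e_2=\tau\times e_1$, and write $\Pi_k=e_k\cdot\Pi$. Then $e_2\cdot\nabla d=0$ and, by \eqref{tang}, $e_1\cdot\nabla d=1+O(d^2)$. Since $\sigma\cdot e_2P_-=-i\sigma\cdot e_1P_-$, we have
\[
Q\varphi=\sigma\cdot e_1(\Pi_1-i\Pi_2)\varphi+O(|\varphi|).
\]
Put $f=m\varphi$ and $h(d)=m'/m=2/d-2/(d+\varepsilon)$. Then
\[
m(\Pi_1-i\Pi_2)\varphi=\Pi_1f-i\Pi_2f+ih\,(e_1\cdot\nabla d)f .
\]
Up to first order terms in $\Pi$ with bounded coefficients, $[\Pi_1,\Pi_2]=i|B|$. So, with an error $O(\|f\|\cN_m(\varphi))$,
\[
2\operatorname{Re}\langle\Pi_1f,m(\Pi_1-i\Pi_2)\varphi\rangle
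=2\|\Pi_1f\|^2+\int(|B|+h')|f|^2 .
\]
Expanding $\|i\Pi_1f-f/(2d)\|^2\ge0$ gives $2\|\Pi_1f\|^2\ge\frac12\|f/d\|^2$, with an error of the same kind. Finally, $|B|+h'\ge(c-2)/d^2$.
\end{proof}

Let $\zeta$ be a smooth cutoff equal to $1$ for $d\le d_0/2$ and to $0$ near $d=d_0$. Put
\[
T=\zeta(P_+DP_+-P_-DP_-)\zeta .
\]
This operator is symmetric, commutes with $P_\pm$, and equals $\zeta^2\tau\cdot\Pi$ plus a smooth matrix. Multiply $u$ and $w$ by a cutoff supported in $\{d<d_0/2\}$ and equal to $1$ near $\partial\Omega$, and keep their names. Modulo $C_0^\infty(V)$,
\begin{equation}\label{sys}
w_+=Tu_++Qu_-,\quad Tw_++Qw_-=-u_+,\quad(\cM+1)w_-=-Zw_+ .
\end{equation}
By \eqref{uminus}, $Qu_-\in L^2$. By \eqref{cacc} and Lemma~\ref{spin} with the weight $d^2$, we have $\cN_m(w_-)<\infty$.

Let $\mathcal Z$ be the class of operators $M_0+\sum_jM_j(-i\partial_j-A_j)$ with matrix coefficients smooth on $\overline V$. Write $G'=i[T,G]$. Because $\tau\times B=0$, the field does not appear in these commutators, and $G\in\mathcal Z$ implies $G'\in\mathcal Z$. By \eqref{along}, $\cM'$ and $\cM''$ are sums of products of two elements of $\mathcal Z$ and of smooth multiples of $|B|$.

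The unitary group $e^{isT}$ is transport along the complete field $\zeta^2\tau$. By \eqref{along}, \eqref{tang} and Gronwall's inequality, its norm is at most $Ce^{C|s|}$ for each of the norms $\|m^{\pm1}\cdot\|$ and $\cN_{m^{\pm1}}$. Hence, for small $\lambda>0$, the operator
\[
R=(1+i\lambda T)^{-1}=\int_0^\infty e^{-s}e^{-i\lambda sT}\,\rd s
\]
and its $L^2$ adjoint are bounded in these norms, uniformly in $\lambda$ and $\varepsilon$. For $G=Q,Z,\cM$ we have
\begin{equation}\label{comm}
R^2G=(G-2\lambda RG'+\lambda^2R^2G'')R^2 .
\end{equation}
This holds in the sense of forms, first on test functions and then by density. Cutoffs at $\partial\Omega$ are harmless here because $|B|\ge d^{-2}$.

Let $v=R^2w$. By the first equation in \eqref{sys},
\begin{equation}\label{vplus}
v_+=TR^2u_++R^2g\quad\text{for a fixed }g\in L^2 .
\end{equation}
So $v_+$ and $Tv_+$ belong to $L^2$. Apply $R^2$ to the third equation in \eqref{sys}, use \eqref{comm}, and pair with $m^2v_-$. The commutators with $\cM$ contribute $O(\lambda)\cN_m(v_-)^2$. Since $|\nabla m|\le2m/d$, for small $\lambda$ we obtain
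\begin{equation}\label{en}
\cN_m(v_-)^2\le32\|mv_-/d\|^2+C(1+\|v_+\|^2).
\end{equation}
In the same way, the second equation in \eqref{sys} gives
\begin{equation}\label{Qv}
\|m(Qv_-+Tv_+)\|\le C+C\lambda\,\cN_m(v_-).
\end{equation}
Now insert Lemma~\ref{carl} and \eqref{Qv} into \eqref{en}, and note that $\|mv_-\|\le d_0\cN_m(v_-)$. If $d_0$ and then $\lambda$ are small enough, we find
\[
\cN_m(v_-)\le C(1+\|v_+\|+\|Tv_+\|).
\]
Letting $\varepsilon\to0$ shows that $\cN_1(v_-)<\infty$.

We can therefore repeat the derivation of \eqref{en} and \eqref{Qv} with $m=1$. The first term on the right of \eqref{en} came from $\nabla m$ and is now absent. So, uniformly in $\lambda$,
\[
\cN_1(v_-)+\|Tv_+\|\le C(1+\|v_+\|).
\]
By \eqref{vplus},
\[
\|v_+\|^2\le\|u_+\|\|Tv_+\|+\|g\|\|v_+\|\le C(1+\|v_+\|).
\]
Thus $\|v\|$ is bounded as $\lambda\to0$. Since $v\to w$ in the sense of distributions, $w\in L^2$.

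\subsection{Proof of Theorem~\ref{T2}(iii)}
We rotate planar examples of the kind used in \cite{NN2,NNO}. In cylindrical coordinates $(\rho,\phi,x_3)$ let $s^2=(\rho-2)^2+x_3^2$ and $\Omega=\{s<1\}$. For $c>0$, take an axisymmetric $A$ without $\phi$-component such that
\[
B=\frac{4c}{(1-s^2)^2}\,e_\phi,\qquad\text{so that }|B|\ge c/d^2 .
\]
On the reducing subspace of spinors $\rho^{-1/2}(g_1,e^{i\phi}g_2)$, $g_j=g_j(\rho,x_3)$, the operator $D$ acts as $\sigma_1\Pi_\rho+\sigma_3\Pi_3+\sigma_2/(2\rho)$. Since $\sigma_2$ anticommutes with $\sigma_1$ and $\sigma_3$, on this subspace $D$ and $H^P$ are bounded perturbations of the planar Dirac and Pauli operators on the unit disc with a radial field.

In each partial wave, the zero energy solutions of the planar Dirac operator behave like $(1-s)^{\pm c}$. Those of the spin-up part of the planar Pauli operator behave like $(1-s)^c$ and $(1-s)^{1-c}$, with a logarithm if $c=\frac12$. So $s=1$ is a limit circle endpoint for $c<\frac12$ and $c<\frac32$, respectively.

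\subsection{Proof of Theorem~\ref{T3}}
Exhaust $\Omega$ by open sets $\Omega_n\Subset\Omega_{n+1}$, and let $S_n=\Omega_{n+1}\setminus\overline{\Omega_n}$. In each shell $S_n$ we place a strong field whose lines are tightly wound helices. Choose cutoffs $\chi_n\in C_0^\infty(\Omega_{n+1})$ and $m_n,\zeta_n\in C_0^\infty(S_n)$ which equal $1$ near $\overline{\Omega_n}$, $\supp\nabla\chi_n$ and $\supp m_n$, respectively. For $a,k>0$ let
\begin{gather*}
\curl A_n=B_n=(\cos kx_3,\ \sin kx_3,\ a),\\
\Theta(x)=x+(ka)^{-1}(-\sin kx_3,\ \cos kx_3,\ 0).
\end{gather*}
Then $(B_n\cdot\nabla)\Theta=(0,0,a)$. Choose $a$ so small that $\tilde\chi_n=\chi_n\circ\Theta$ satisfies $|B_n\cdot\nabla\tilde\chi_n|\le1/n$. Next choose $k$ so large that $\tilde\chi_n\in C_0^\infty(\Omega)$, $\tilde\chi_n=1$ on $\Omega_n$, and $m_n=1$ on $\supp\nabla\tilde\chi_n$. Set $A=\sum_n\lambda_n\zeta_nA_n$, with $\lambda_n\ge1$ to be chosen.

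Let $u\in L^2$ solve \eqref{P} and let $w=Du$. By Lemma~\ref{spin} and \eqref{cacc},
\[
\|m_nu_-\|+\|m_nw_-\|\le C_n\lambda_n^{-1/2}\|u\|,
\]
where $C_n$ depends neither on $u$ nor on the sequence $(\lambda_j)$. Now \eqref{green} with $W=\tilde\chi_n^2$ and \eqref{cur} give
\[
\|\tilde\chi_nw\|^2+\|\tilde\chi_nu\|^2
\le\frac2n\|\tilde\chi_nw\|\|u\|+C_n'\lambda_n^{-1/2}\|u\|^2 .
\]
Choosing $\lambda_n$ large, we get $\|\tilde\chi_nu\|^2\le2n^{-2}\|u\|^2$ for all $n$. Hence $u=0$.

\appendix

\section{Background}\label{AppA}

The following lemma adapts the Agmon argument of \cite{NN1,dVT} to spin-down spinors. We work under the hypotheses of Theorem~\ref{T2}(i). Let $\mathcal H$ be the completion of the space of $f=P_-f\in C_0^\infty(V;\IC^2)$ with respect to
\[
q(f)=\|\Pi f\|^2+\int|B||f|^2 .
\]

\begin{lemma}\label{agmon}
Let $d_0$ be small. Suppose that $\varphi=P_-\varphi\in L^2(V)$ is smooth and vanishes for $d\ge d_0/2$, and that $\cM\varphi$ defines a bounded functional on $\mathcal H$. Then $\varphi\in\mathcal H$.
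\end{lemma}

\begin{proof}
For scalar $f$ one has
\[
\curl\operatorname{Re}(\bar f\,\Pi f)=\operatorname{Im}(\overline{\Pi f}\times\Pi f)-B|f|^2,
\qquad|\operatorname{Im}(\overline{\Pi f}\times\Pi f)|\le|\Pi f|^2 .
\]
For $f\in C_0^\infty(V)$, integrate this identity against the Lipschitz field $(1-d)\tau$:
\[
\int(1-d)|B||f|^2\le\int(1-d)|\Pi f|^2+C\int|f||\Pi f|
\le\|\Pi f\|^2+C\int\frac{|f|^2}d .
\]
Applied to each component, this gives $q(f)\ge\int(d^{-2}-C_2d^{-1})|f|^2$ on $\mathcal H$, for some $C_2>0$ independent of small $d_0$.

By the Riesz theorem there is $\varphi_0\in\mathcal H$ with $\cM\varphi_0=\cM\varphi$. Then $h=\varphi-\varphi_0$ belongs to $L^2$ and $\cM h=0$. If $m$ is real, Lipschitz and vanishes near $\partial\Omega$, then $mh\in\mathcal H$ and $q(mh)=\|\,|\nabla m|h\|^2$. Take $m=d\,e^{-(C_2+1)d}\theta(d/\varepsilon)$. For small $d_0$ we have
\[
|\nabla m|^2\le(d^{-2}-C_2d^{-1}-1)m^2\quad\text{where }d\ge2\varepsilon,
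\]
and $|\nabla m|\lesssim1$ everywhere. So $\int_{d\ge2\varepsilon}m^2|h|^2\lesssim\int_{d<2\varepsilon}|h|^2\to0$, and $h=0$.
\end{proof}

\section{A few facts about the lowest Landau level}\label{AppB}

The facts used here are standard; see \cite{Fo} for the Fock representation and for quadratic Hamiltonians. Let $y$ and $v$ be two linear coordinate systems on $\IR^2$, with $b_0\,\rd y_1\wedge\rd y_2=b\,\rd v_1\wedge\rd v_2$ and $b>0$. The $L^2$ kernel $\mathcal L$ of $\pi_{v_1}+i\pi_{v_2}$ has the orthogonal basis
\[
\varphi_n=(v_1+iv_2)^ne^{-b|v|^2/4},\qquad n\ge0 .
\]

\begin{lemma}\label{LLL}
Let $I=(-2\Lambda,2\Lambda)$, $\jy F\in L^2(I\times\IR^2)$, and $F(s)\in\mathcal L$ for a.e.\ $s$. Suppose that
\[
\int F\,\overline{\bigl(-i\partial_s-b_0\kappa y_1y_2+\tfrac{i\alpha}2(y\cdot\nabla_y+1)\bigr)f}\;\rd s\,\rd y=0
\]
for all $f=h(s)\varphi_n$ with $h\in C_0^\infty(I)$. Then
\[
\int_{-\Lambda}^\Lambda\|\,|y|F(s)\|^2\,\rd s
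\ge\frac{\sinh(2\kappa\Lambda)}{2\kappa\Lambda|b_0|}\int_{-\Lambda}^\Lambda\|F(s)\|^2\,\rd s .
\]
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the orthogonal projection onto $\mathcal L$. The operator $y\cdot\nabla_y+1=v\cdot\nabla_v+1$ is real, antisymmetric and commutes with rotations of $v$. So all its matrix elements in the basis $\varphi_n$ vanish.

On $\mathcal L$, multiplication by $v_1+iv_2$ is $\sqrt{2/b}$ times the creation operator. Hence the guiding centre coordinates $\hat y_j=\mathcal Py_j\mathcal P$ are, up to constants, a position and a momentum operator. More precisely,
\[
[\hat y_1,\hat y_2]=-i/b_0,\qquad
\mathcal Py_1y_2\mathcal P=\tfrac12(\hat y_1\hat y_2+\hat y_2\hat y_1)+\text{a real constant}.
\]
Thus $\mathcal K=b_0\kappa\,\mathcal Py_1y_2\mathcal P$ generates dilations at rate $\kappa$. It is essentially self-adjoint on the span of the $\varphi_n$, which are analytic vectors.

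The hypothesis says that $-i\partial_s\langle\varphi_n,F\rangle=\langle\mathcal K\varphi_n,F\rangle$. Therefore $F(s)=e^{is\mathcal K}F_0$ for some $F_0\in\mathcal L$. For a.e.\ $s$, $F(s)$ lies in the domains of $\hat y_1$ and $\hat y_2$. Dilations preserve these domains, and for one choice of sign
\[
\|\hat y_1F(s)\|=e^{\pm\kappa s}\|\hat y_1F_0\|,\qquad
\|\hat y_2F(s)\|=e^{\mp\kappa s}\|\hat y_2F_0\| .
\]
It follows that
\[
\int_{-\Lambda}^\Lambda\|\,|y|F(s)\|^2\,\rd s
\ge\frac{\sinh(2\kappa\Lambda)}\kappa\bigl(\|\hat y_1F_0\|^2+\|\hat y_2F_0\|^2\bigr).
\]
By Heisenberg's inequality the last bracket is at least $\|F_0\|^2/|b_0|$. Since $\|F(s)\|=\|F_0\|$, the lemma follows.
\end{proof}

\end{document}
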